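\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{theorem*}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tf}{\tilde f}
\newcommand{\lsm}{\lessapprox}
\newcommand{\ex}[1]{\langle #1\rangle}

\title{Lattice points in bodies of revolution: the exponent $59/44$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chamizo, and later Chamizo and Pastor, obtained the exponent $11/8$ for the lattice point discrepancy of a smooth convex body of revolution in $\R^3$, under conditions on the third derivative of the generatrix. We lower the exponent to $59/44=4/3+1/132$, asking nothing of the generatrix beyond smoothness and positive curvature. The main tool is a fourth derivative estimate for double exponential sums, valid on average over a parameter, in which a Diophantine counting argument replaces the usual hypothesis on the Hessian of the twice differenced phase.
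\end{abstract}

\section{Introduction}

By a \emph{smooth convex body} we mean a compact convex set $\E\subset\R^3$ whose boundary is a $C^\infty$ surface of positive Gaussian curvature. For $R>2$ and $\vec x\in\R^3$ consider the discrepancy
\[
 \mathcal E(R,\vec x)=\#\big(\Z^3\cap(R\E+\vec x)\big)-|\E|R^3,
\]
and let $\alpha_\E$ be the infimum of the $\alpha$ for which $\mathcal E(R,0)=O(R^\alpha)$.

The expected value is $\alpha_\E=1$. For general smooth convex bodies Guo \cite{guo}, refining the method of M\"uller \cite{muller}, proved $\alpha_\E\le231/158$. For the ball, Chen \cite{chen} and Vinogradov \cite{vinogradov} reached $4/3$ using exponential sums. The later exponents, $29/22$ by Chamizo and Iwaniec \cite{ci}, $21/16$ by Heath-Brown \cite{hb} and $55/42$ in a recent preprint of Bellotti and Kerr \cite{bk} (who go slightly further using an announced zero-free half-plane), depend on the class number formula, which has no counterpart for a general generatrix. The exponent $4/3$ was also obtained for the torus by Chamizo and Raboso \cite{cr}, who point out that it comes from a diagonal term and seems to be the limit of the classical methods.

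For bodies of revolution, the best upper bound that we know of in the literature is the following result of Chamizo and Pastor \cite{cp}. It extends a theorem of Chamizo \cite{chamizo} in which the third derivative of the generatrix was subject to a non-vanishing condition.

\begin{theorem*}
Let $\E$ be a smooth convex body, invariant under rotations around the $z$-axis and bounded by the graphs $z=f_i(\sqrt{x^2+y^2})$, $i=1,2$. If the $f_i$ are real analytic, or if the zeros of the $f_i'''$ have finite order, then $\alpha_\E\le11/8$.
\end{theorem*}

The known $\Omega$-results for these bodies exceed $R$ only by logarithmic factors \cite{kn,karak}. Our result is

\begin{theorem}\label{main}
Let $\E\subset\R^3$ be a smooth convex body, invariant under rotations around a line parallel to a nonzero vector of $\Z^3$. For every $\epsilon>0$ we have
\[
 \mathcal E(R,\vec x)=O\big(R^{59/44+\epsilon}\big)
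\]
uniformly in $\vec x$. In particular $\alpha_\E\le59/44$.
\end{theorem}

Here $59/44=1.3409\ldots$, while $11/8=1.375$. Thus nine elevenths of the gap between $11/8$ and the exponent $4/3$ of Chen and Vinogradov are removed. We have not been able to remove the remaining $1/132$.

The proof starts as in \cite{chamizo} and \cite{cp}. The rotational symmetry merges two frequencies into a long variable $n$, and a Weyl step, whose length is adapted to each piece of the generatrix, eliminates the arithmetic coefficients. We then apply Poisson summation in $n$, as is done for the ball (see \cite{ci}). Where the generatrix is very close to a parabola it is enough to count the dual terms; the idea of using the divisor function for this is taken from \cite{cp}. Elsewhere we are left with a double exponential sum for each value of the dual variable $\nu$, and we want for it the two-dimensional analogue of the exponent pair $(1/14,11/14)$.

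The classical way to such an estimate (see \cite{srinivasan}, \cite{kratzel}, \cite{gk}) is to difference twice and to require the resulting phase to have a non-vanishing Hessian. For some generatrices this Hessian vanishes identically to leading order, whatever the directions of differencing. Instead we difference once, approximate the sum locally by theta sums, and bound these in Weyl's manner by the number of solutions of a system of Diophantine inequalities. The parameter $\nu$ dilates the matrix of this system. Averages over continuous dilations are familiar from the work of G\"otze \cite{gotze} (see also \cite{bghm}). Our dilations form too sparse a set to be treated as continuous, and we make up for this by moving the base point in one well-chosen direction. Finally, one more degenerate family of generatrices is handled by computing the second term of an expansion of the phase.

We write $e(t)=e^{2\pi it}$ and $\theta=15/44$. The number $\epsilon>0$ is small and fixed, and $R$ is large. The constants in $O$, $\ll$, $\gg$ and $\asymp$ may depend on $\E$, on $\epsilon$ and on the order of any derivative involved. The notation $X\lsm Y$ means $X\ll R^{C\epsilon}Y$ with $C$ absolute, and a quantity is \emph{negligible} if it is $O(R^{-j})$ for every $j$. A smooth function is \emph{tame} if it and each of its derivatives are $O(1)$.

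\section{The exponential sum}

Choose orthogonal vectors $v_1,v_2,v_3\in\Z^3\setminus\{0\}$ with $v_3$ parallel to the axis. Then $\Z^3$ is a finite union of translates of the lattice they generate. Since we seek a bound uniform in $\vec x$, it suffices to treat this lattice, and we may suppose that the origin is an interior point of $\E$ on the axis. After a rotation, and dilations along the axis and perpendicular to it, the axis is the third coordinate axis and the dual lattice consists of the points
\[
 \xi=\big(\sqrt{d_1}\,n_1,\sqrt{d_2}\,n_2,m\big),\qquad n_1,n_2,m\in\Z,
\]
for certain positive integers $d_1,d_2$. We put $n=d_1n_1^2+d_2n_2^2$. Each $n\geq1$ has $O(n^\epsilon)$ such representations.

Let $g(\xi)=\sup_{x\in\E}x\cdot\xi$ be the support function. The Fourier transform of the characteristic function of $\E$ equals
\[
 \beta(\xi)e(-g(\xi))+\overline{\beta(-\xi)}e(g(-\xi))+O(|\xi|^{-3}),
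\]
where $\beta$ is smooth away from $0$, homogeneous of degree $-2$ and invariant under rotations around the axis (see \S7.7 of \cite{hormander}). Let $\varphi\ge0$ be a radial bump function of integral one and $\varrho=R^{\theta-1+\epsilon}$. The characteristic function of $R\E$ lies between the convolutions of $\varrho^{-3}\varphi(\cdot/\varrho)$ with those of $R'\E$, for $R'=R\pm C\varrho$. By Poisson summation, Theorem~\ref{main} follows if we prove, for all large $R$ and all $\vec x$,
\begin{equation}\label{eq:poisson}
 \sum_{\xi\ne0}\beta(\xi)\widehat\varphi(\varrho\xi)\,e\big(\vec x\cdot\xi-Rg(\xi)\big)\lsm R^\theta .
\end{equation}

The terms with $nm=0$ contribute $O(\log R)$, and by reflection we need only consider $m>0$. We split the sum smoothly into parts where $m\asymp M$ and where $u=n/(Um^2)$ lies in an interval $J$. Here $M\geq1$ and $U\ge1$ are powers of two, $J=[0,2]$ if $U=1$, and $J=[1/2,2]$ otherwise. In such a part $|\xi|\asymp P$, where $P=U^{1/2}M$. The parts with $P>R^{1-\theta}$ are negligible, so we assume
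\[
 P\le R^{1-\theta},\qquad\text{and we put}\qquad A=RU^{-1/2}.
\]

\begin{lemma}\label{lem:f}
Let $\phi(n,m)=x_3m-Rg(\sqrt n,0,m)$. Then
\[
 \frac{\partial\phi}{\partial m}(n,m)=Af\Big(\frac n{Um^2}\Big),
\]
where $f'$ is tame and $f'\asymp1$ on a fixed neighbourhood of $J$.
\end{lemma}

\begin{proof}
Put $g_0(v)=g(v,0,1)$ and $g_1(v)=g(1,0,v)$. These functions are smooth, and their second derivatives are positive by the curvature assumption. By Euler's relation the $m$-derivative of $g(\sqrt n,0,m)$ is $F(n/m^2)$, where $F(u)=g_0(\sqrt u)-\sqrt u\,g_0'(\sqrt u)$. Hence $f(u)=U^{1/2}(x_3/R-F(Uu))$ and
\[
 2f'(u)=U^{3/2}g_0''(\sqrt{Uu})=u^{-3/2}g_1''(1/\sqrt{Uu}).
\]
The last expression settles the case $U>1$. For $U=1$ note that $g_0''$ is even, so that $g_0''(\sqrt u)$ extends smoothly across $u=0$ by Whitney's theorem \cite{whitney}.
\end{proof}

Nothing is assumed about the zeros of $f''$. The next lemma takes the place of the dyadic subdivision around them used in \cite{cp}.

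\begin{lemma}\label{lem:pieces}
There is a partition of unity on $J$ into $\lsm1$ non-negative functions of two kinds. Those of the first kind are supported in an interval of length $O(1/R)$. Each one of the second kind is a tame function of $(u-u_0)/\rho$ supported in $|u-u_0|\le\rho$, for some $u_0$ and $0<\rho\le\min(R^{-\epsilon},u_0/8)$, and there is $0<\delta\le1$ such that on $|u-u_0|\le4\rho$
\begin{equation}\label{eq:delta}
 f^{(j)}(u)\ll\delta\rho^{2-j}\quad(j\ge2).
\end{equation}
Moreover, either $|f''|\gg\delta$ on this interval or $\delta=R^{-2}$.
\end{lemma}

\begin{proof}
Begin with a smooth partition at scale $R^{-\epsilon}$. On a fixed dilate of each of its intervals, a Taylor polynomial $\mathcal P$ of $f''$ of degree $\lceil2/\epsilon\rceil$ satisfies $(f''-\mathcal P)^{(j)}\ll R^{-2+j\epsilon}$ for all $j\ge0$. Let $\mathcal Z$ consist of $0$ and, if $\mathcal P\neq0$, of the real parts of the complex roots of $\mathcal P$. Subdivide smoothly and dyadically according to the distance to $\mathcal Z$, down to distance $1/R$. Apart from functions of the first kind, this gives $O(\log R)$ pieces, and we can arrange that $\rho\le R^{-\epsilon}$ and $8\rho\le\operatorname{dist}(u_0,\mathcal Z)$ for each of them. Factoring $\mathcal P$ we see that $|\mathcal P(u)|\asymp|\mathcal P(u_0)|$ and $\mathcal P^{(j)}(u)\ll|\mathcal P(u_0)|\rho^{-j}$ for $|u-u_0|\le4\rho$. Take $\delta=\min(1,|\mathcal P(u_0)|)$ if $|\mathcal P(u_0)|$ exceeds a large multiple of $R^{-2}$, and $\delta=R^{-2}$ otherwise.
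\end{proof}

A piece of length $\rho$ contains $O(M+\rho P^2M)$ pairs $(n,m)$, each contributing $\lsm P^{-2}$ to \eqref{eq:poisson}. This disposes of the pieces of the first kind and of those with $\rho M\le R^\theta$. For the others we define the variable $x$ by
\begin{equation}\label{eq:x}
 n=Um^2(u_0+\rho x).
\end{equation}
Since $8\rho\le u_0$, the amplitude $P^2\beta(\xi)\widehat\varphi(\varrho\xi)$ is a tame function of $(x,m/M)$. Theorem~\ref{main} is therefore a consequence of the following result.

\begin{theorem}\label{thm:S}
Consider a piece of the second kind with $\rho M>R^\theta$. Let $W(n,m)$ be a tame function of $(x,m/M)$ supported in $|x|\le1$, $m\asymp M$, and let $c(n)\lsm1$. Then
\[
 S=\sum_n\sum_m c(n)W(n,m)e\big(\phi(n,m)\big)\lsm P^2R^\theta .
\]
\end{theorem}

\section{Weyl step}

Put $Z=\rho P^2M$ and $L_0=\rho^2M^2R^{-2\theta}$. As $R^\theta<\rho M\le R^{1-\theta}$,
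\begin{equation}\label{eq:L0}
 1<L_0\le\rho MR^{-1/44}.
\end{equation}

\begin{proposition}\label{pr:weyl}
Theorem~\ref{thm:S} holds provided that $\cT\lsm Z$ for all $1\le L\le L_0$ and all sums
\[
 \cT=\sum_m\sum_\ell\sum_nV\Big(x,\frac mM,\frac\ell L\Big)e\big(\phi(n,m+\ell)-\phi(n,m-\ell)\big),
\]
where $x$ is given by \eqref{eq:x} and $V$ is tame and supported in $|x|\le3/2$, $m\asymp M$, $\ell\asymp L$.
\end{proposition}

\begin{proof}
Let $\omega\ge0$ be a bump function on $[-1/2,1/2]$ with $\omega(0)=1$. Replace $m$ by $m+2j$ in $S$ and average over $j$ with weights $\omega(j/L_0)$. By \eqref{eq:L0} only $O(Z)$ pairs $(n,m)$ are involved, and Cauchy's inequality gives
\[
 |S|^2\lsm\frac Z{L_0}\sum_\ell\omega_1(\ell)\sum_{n,m}W(n,m+\ell)\overline{W(n,m-\ell)}\,
 e\big(\phi(n,m+\ell)-\phi(n,m-\ell)\big).
\]
Here $\omega_1(\ell)=L_0^{-1}\sum_j\omega(j/L_0)\omega((j+\ell)/L_0)$ is a tame function of $\ell/L_0$ supported in $|\ell|\le L_0$. The inner sum is $O(Z)$ for $\ell=0$, and the terms $\pm\ell$ are conjugate. A smooth dyadic partition of $\ell>0$ produces, by \eqref{eq:L0}, sums of the form $\cT$. Hence $|S|^2\lsm Z^2/L_0=P^4R^{2\theta}$.
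\end{proof}

We attach to $\cT$ the parameters
\begin{equation}\label{eq:param}
 \tau=\delta\rho,\qquad K=\frac{AL}{P^2},\qquad T=AL\rho\tau,\qquad s=\frac{KL\tau}{T^{1/2}}=\frac{LT^{1/2}}{\rho P^2}.
\end{equation}
It will turn out that $K$ is the size of the variable dual to $n$, that $T$ is the size of the non-linear part of the phase, and that $s$ is the factor to be saved in the dual sum.

If $T<1$ we increase $\delta$ until $T=1$. This preserves \eqref{eq:delta}, and also $\delta\le1$, because $A\rho^2\ge R^{1+2\theta}/(PM)>1$. So from now on $T\ge1$. If $T>1$ then $\delta$ has not been changed and $\delta>1/(AL)>R^{-2}$, whence $|f''|\asymp\delta$.

To compare parameters we write $\ex X=44\log X/\log R$ and introduce the non-negative numbers
\[
 z_1=29-\ex P,\quad z_2=\ex{U^{1/2}},\quad z_3=-\ex\rho,\quad z_4=-\ex\delta,\quad z_5=\ex{L_0/L}.
\]
Each row of the following table lists the coefficients of $\ex X$ as an affine function of them.
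\begin{equation}\label{eq:table}
\begin{array}{c|rrrrrr}
 X&1&z_1&z_2&z_3&z_4&z_5\\ \hline
 M&29&-1&-1&0&0&0\\
 Z&87&-3&-1&-1&0&0\\
 L&28&-2&-2&-2&0&-1\\
 K&14&0&-3&-2&0&-1\\
 T&72&-2&-3&-4&-1&-1\\
 s&6&-1&-3.5&-3&-0.5&-1.5
\end{array}
\end{equation}
In particular
\begin{equation}\label{eq:KL}
 K^2L\le M^2\qquad\text{and}\qquad K^2L^2\le Z.
\end{equation}

Let $\kappa=\ell/m$, so that $\kappa/\rho\ll R^{-1/44}$. By Lemma~\ref{lem:f} the phase of $\cT$ is $2A\ell f_\kappa(u)$, where $u=u_0+\rho x$ and
\[
 f_\kappa(u)=\frac12\int_{-1}^1f\big(u(1+\kappa v)^{-2}\big)\,dv.
\]
Write $f(u)=\alpha_0+\alpha u+\rho\tau\tf(x)$ with $\tf(0)=\tf'(0)=0$. Then $\alpha\asymp1$, the function $\tf$ is tame on $[-4,4]$, and $|\tf''|\asymp1$ if $T>1$. Correspondingly
\[
 f_\kappa(u)=\alpha_0+\frac{\alpha u}{1-\kappa^2}+\rho\tau\tf_\kappa(x),\qquad
 \tf_\kappa(x)=\frac12\int_{-1}^1\tf\Big(x+u\,\frac{(1+\kappa v)^{-2}-1}\rho\Big)dv .
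\]
For $|x|\le7/2$ and $\kappa/\rho$ small, $\tf_\kappa(x)$ is a tame function of $(x,\kappa/\rho)$, even in $\kappa$. Poisson summation in $n$ gives $\cT=\sum_{\nu,m,\ell}I(\nu,m,\ell)$, where
\begin{multline}\label{eq:I}
 I=\rho Um^2\,e\Big(2A\alpha_0\ell+u_0\Big(\frac{2A\alpha\ell}{1-\kappa^2}-\nu Um^2\Big)\Big)\\
 \times\int V\Big(x,\frac mM,\frac\ell L\Big)e\big(2A\ell\rho\tau(\tf_\kappa(x)-wx)\big)\,dx
\end{multline}
and $\tau w=\nu Um^2/(2A\ell)-\alpha/(1-\kappa^2)$. It is important that $\kappa$ and $w$ depend only on the point $(k_1,k_2)=(\nu m,\nu\ell)$. Indeed $\kappa=k_2/k_1$ and
\begin{equation}\label{eq:w}
 w=\frac\alpha{\tau(1-\kappa^2)}\Big(\frac{k_1^2-k_2^2}{Bk_2}-1\Big),\qquad B=\frac{2A\alpha}U\asymp\frac{KM^2}L .
\end{equation}

\begin{proposition}\label{pr:trivial}
The number $\mathcal M$ of triples $(\nu,m,\ell)$ with $m\asymp M$, $\ell\asymp L$ and $|w|\le R^{\epsilon/2}$ satisfies $\rho P^2T^{-1/2}\mathcal M\lsm Z(1+s)$. Consequently $\cT\lsm Z(1+s)$.
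\end{proposition}

\begin{proof}
We have $I\ll\rho P^2T^{-1/2}$, trivially if $T=1$ and by the second derivative test otherwise. Integration by parts shows that the terms with $|w|>R^{\epsilon/2}$ have a negligible sum. So the second claim follows from the first.

As $\tau\le R^{-\epsilon}$, the triples counted have $\nu\asymp K$, and we may assume $K\gg1$. For given $\nu$ and $\ell$, \eqref{eq:w} confines $m$ to an interval of length $\lsm\tau M$. Thus
\begin{equation}\label{eq:M1}
 \mathcal M\lsm KL(1+\tau M).
\end{equation}
On the other hand, by the divisor bound each $(k_1,k_2)$ comes from $\lsm1$ triples, and it satisfies $k_2\asymp KL$ and $|k_1-(k_2^2+Bk_2)^{1/2}|\lsm\tau KM$. We use a theorem of van der Corput (see Chapter~2 of \cite{kratzel}): if $|\psi''|\asymp\lambda$ on an interval of length $X\gg1$, the number of lattice points within vertical distance $d$ of the graph of $\psi$ is $O(Xd+X\lambda^{1/3}+\lambda^{-1/2})$. In our case $X\asymp KL$ and $\lambda=M/(KL^2)$, so by \eqref{eq:KL}
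\begin{equation}\label{eq:M2}
 \mathcal M\lsm K^2LM\tau+(K^2LM)^{1/3}+L(K/M)^{1/2}\ll K^2LM\tau+M.
\end{equation}
From \eqref{eq:M1} and \eqref{eq:M2},
\[
 \rho P^2T^{-1/2}\mathcal M\lsm Z\min\Big(s+\frac{KL}{MT^{1/2}},\ 1+Ks\Big).
\]
The product of $KL/(MT^{1/2})$ and $Ks$ is $K^2L^2/Z\le1$, so one of them is at most $1$.
\end{proof}

\section{The function $\Psi$}

By Proposition~\ref{pr:trivial} we may assume in the rest of the paper that $s\ge1$. Put $E=6-\ex s$. From \eqref{eq:table},
\begin{equation}\label{eq:E}
 0\le E\le6,\qquad14-E\le\ex K\le14,\qquad\ex T\ge72-2E.
\end{equation}
In particular $T\geq R$ and $|\tf''|\asymp1$.

For $w\in\tf'([-3,3])$ let $G(w,\kappa)$ be the value of $\tf_\kappa(x)-wx$ at its critical point. It is a tame function of $(w,\kappa/\rho)$, even in $\kappa$, and $G_0=G(\cdot,0)$ satisfies $|G_0''|\asymp1$. For these $w$, stationary phase in \eqref{eq:I} gives
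\[
 I=\rho P^2T^{-1/2}\big(V_1e(\Phi)+O(T^{-1})\big),
\]
where $V_1$ is a tame function of $(w,m/M,\ell/L)$, supported in $w\in\tf'([-2,2])$, $m\asymp M$, $\ell\asymp L$, and $\Phi$ is the critical value of $u\mapsto2A\ell f_\kappa(u)-\nu Um^2u$. Explicitly,
\begin{equation}\label{eq:Phi}
 \Phi=2A(\alpha_0+\alpha u_0)\ell-\nu Uu_0m^2+2A\ell\rho\tau\Big(G(w,\kappa)+\frac{\alpha u_0\kappa^2}{\rho\tau(1-\kappa^2)}\Big).
\end{equation}
The other values of $w$ are negligible, and the error terms add up to $\lsm Zs/T\le Z$ by Proposition~\ref{pr:trivial}.

By \eqref{eq:w} the relevant points $(k_1,k_2)$ lie in a thin neighbourhood of the hyperbola $k_1^2-k_2^2=Bk_2$, which we cut into parallelograms. Let $(k_1^0,k_2^0)$ be the point of the hyperbola with $k_2^0/k_1^0=\kappa_0\asymp L/M$, so that $k_2^0=B\kappa_0^2/(1-\kappa_0^2)\asymp KL$. Define coordinates $y=(y_1,y_2)$ by
\begin{equation}\label{eq:y}
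 k_1=k_1^0(1+\tau^{1/2}y_1+\tau y_2),\qquad k_2=k_2^0(1+\gamma\tau^{1/2}y_1),\qquad\gamma=\frac2{1+\kappa_0^2}.
\end{equation}
Then
\begin{equation}\label{eq:wy}
 \kappa=\kappa_0\frac{1+\gamma\tau^{1/2}y_1}{1+\tau^{1/2}y_1+\tau y_2},\qquad
 w=\alpha\,\frac{2y_2+(y_1+\tau^{1/2}y_2)^2-\kappa_0^2\gamma^2y_1^2}{(1-\kappa^2)(1-\kappa_0^2)(1+\gamma\tau^{1/2}y_1)}.
\end{equation}
From now on $t=\nu/K$. Up to a quadratic polynomial in $y$, the phase $\Phi$ equals $t^{-1}T_0\Psi(y)$, where $T_0=2Ak_2^0\rho\tau/K\asymp T$ and
\begin{equation}\label{eq:Psi}
 \Psi(y)=\Psi(y;\kappa_0)=(1+\gamma\tau^{1/2}y_1)\Big(G(w,\kappa)+\frac{\alpha u_0\kappa^2}{\rho\tau(1-\kappa^2)}\Big).
\end{equation}
Neither $T_0$ nor $\Psi$ depends on $\nu$. We study $\Psi$ on the rectangle
\[
 \Omega=[-2c,2c]\times(2\alpha)^{-1}\tf'([-5/2,5/2]),
\]
with $c>0$ a small constant. Subscripts of $\Psi$ and $\Phi$ denote partial derivatives.

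\begin{lemma}\label{lem:Psi}
The third derivatives of $\Psi$ in $y$ are tame functions of $(y,\kappa_0/\rho)$, even in $\kappa_0$. If $c$ is small enough then on $\Omega$
\begin{equation}\label{eq:nondeg}
 |\Psi_{111}\Psi_{122}-\Psi_{112}^2|\gg1\qquad\text{and}\qquad|\Psi_{1111}|\gg1.
\end{equation}
\end{lemma}

\begin{proof}
Evenness is clear. The part of \eqref{eq:Psi} containing $u_0$ is $(\kappa_0/\rho)^2\rho\tau^{-1}$ times a tame function of $(\tau^{1/2}y,\kappa_0)$, so its third derivatives are $\rho\tau^{1/2}$ times tame functions of $(y,\kappa_0/\rho)$. By \eqref{eq:wy} the other part is tame, and it differs from $G_0(\alpha(2y_2+y_1^2))$ by $O(\tau^{1/2}+\kappa_0/\rho)=o(1)$ in $C^4(\Omega)$. At $y_1=0$ the derivatives of the latter function with indices $111$, $112$ and $1111$ are $0$, $4\alpha^2G_0''$ and $12\alpha^2G_0''$.
\end{proof}

Let $\chi$ be a bump function on $[-c,c]$ of integral one, and insert in the sum the identity
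\[
 1=\tau^{-1/2}\int_0^\infty\chi\big(\tau^{-1/2}\log(k_2/k_2^0)\big)\frac{dk_2^0}{k_2^0}.
\]
We obtain
\begin{equation}\label{eq:boxes}
 \cT\lsm Z+\frac{\rho P^2}{(T\tau)^{1/2}}\int_{\kappa_0\asymp L/M}\sum_{\nu\asymp K}|\Sigma_\nu|\,\frac{d\kappa_0}{\kappa_0},
\end{equation}
where
\begin{equation}\label{eq:Sigma}
 \Sigma_\nu=\sum_{y\in y_\nu+t\Lambda}W_\nu(y)\,e\big(t^{-1}T_0\Psi(y)+\Pi_\nu(y)\big).
\end{equation}
Here $y_\nu\in\R^2$, $\Pi_\nu$ is a real quadratic polynomial, and $W_\nu$ is tame and supported in $\Omega$ at distance $\gg1$ from the boundary. The lattice $\Lambda$ is the image of $K\Z^2$ under the linear part of the map $k\mapsto y$. Its intersection with the second axis has spacing $\asymp(\tau M)^{-1}$, and its projection on the first axis has spacing $\asymp(\tau^{1/2}L)^{-1}$.

When $\Lambda$ is much denser along the second axis than across it, we shall also need to know that
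\[
 q(y)=q(y;\kappa_0)=\Psi_{112}\Psi_{222}-\Psi_{122}^2
\]
is seldom very small. Let $\Delta=\Phi_{mmm}\Phi_{m\ell\ell}-\Phi_{mm\ell}^2$. The chain rule applied to \eqref{eq:y} gives
\begin{equation}\label{eq:qDelta}
 q=\frac{\gamma^2\tau^3}{4\rho^2}\Big(\frac{k_1^0}{k_1}\Big)^4\,\frac{m^4\Delta}{A^2}.
\end{equation}

\begin{lemma}\label{lem:Delta}
Define $u$ by $f'(u)=\nu Um^2/(2A\ell)$. Then $m^4\Delta/A^2$ is a function of $u$ and $\kappa$ only, even in $\kappa$, and its value at $\kappa=0$ is
\[
 16\,(f'/f'')^4\big(3(f'')^2-2f'f'''\big).
\]
If $f(u)=c_2+c_1/(u-c_0)$ this vanishes identically, and the Taylor coefficient of $\kappa^2$ is $16(f')^4/(f'')^2$.
\end{lemma}

\begin{proof}
The quotient $\Phi/(A\ell)$ is a function of $\nu Um^2/(2A\ell)$ and $\kappa$, even in $\kappa$. The operators $m\partial_m$ and $\ell\partial_\ell$ preserve this property, which gives the first claim. Since $f_\kappa=f+\kappa^2(\frac23u^2f''+uf')+\cdots$, the terms of orders $0$ and $2$ in $\kappa$ of $\Phi$ are
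\[
 \Phi^{(0)}=2A\ell f(u)-\nu Um^2u,\qquad\Phi^{(1)}=\nu U\ell^2\Big(\frac{2u^2}{3p}+u\Big),\qquad\text{where }p=\frac{f'}{f''}.
\]
We have $\Phi^{(0)}_m=-2\nu Umu$, $m\partial_mu=2p$ and $\ell\partial_\ell u=-p$. Therefore
\[
 (mu)_{mm}=\frac{2p(1+2p')}m,\quad(mu)_{m\ell}=-\frac{p(1+2p')}\ell,\quad(mu)_{\ell\ell}=\frac{mp(1+p')}{\ell^2},
\]
and the leading term of $\Delta$ is $(2\nu Up/\ell)^2(1+2p')$. This is the stated value, because $\nu U/\ell=2Af'/m^2$ and $1+2p'=3-2f'f'''/(f'')^2$.

In the special case put $z=u-c_0=-2p$, which is a constant multiple of $\ell^{1/2}/m$. Then $\Phi^{(0)}_{mmm}=\Phi^{(0)}_{mm\ell}=0$ and $\Phi^{(0)}_{m\ell\ell}=\nu Umz/(2\ell^2)$, while
\[
 \Phi^{(1)}=-\tfrac13\nu U\ell^2\big(4c_0^2z^{-1}+5c_0+z\big),\qquad\Phi^{(1)}_{mmm}=2\nu U\ell^2z/m^3.
\]
So the next term of $\Delta$ is $(\nu Uz/m)^2=16A^2m^{-4}\kappa^2(f')^4/(f'')^2$.
\end{proof}

\begin{proposition}\label{pr:sublevel}
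Suppose that $L/M\le\rho^3\tau^{1/2}$. Then for $1\le\cL\le R$
\[
 \int_{\kappa_0\asymp L/M}\int_\Omega\big(1+\cL|q(y;\kappa_0)|\big)^{-1/2}dy\,\frac{d\kappa_0}{\kappa_0}\lsm\frac M{\tau^{1/2}L\,\cL^{1/2}}.
\]
\end{proposition}

\begin{proof}
It suffices to show that for $\sigma\ge1/R$ the set where $|q|\le\sigma$ has measure $\lsm(\sigma/\tau)^{1/2}M/L$. By Lemma~\ref{lem:Psi},
\begin{equation}\label{eq:qexp}
 q(y;\kappa_0)=q_0(y)+\kappa_0^2q_1(y)+(\kappa_0/\rho)^4q_2(y,\kappa_0/\rho)
\end{equation}
with $q_0$, $\rho^2q_1$ and $q_2$ tame. Let $\varsigma=\rho^3\tau$ and note that $\varsigma\ge(L/M)^2\geq R^{-2}$ and $(\kappa_0/\rho)^2\ll\rho\varsigma=o(\varsigma)$. Let $\Omega'$ be the subset of $\Omega$ where $|\partial_2^jq_0|\le\varsigma$ for $j=0,1,2$.

Outside $\Omega'$ we have $\max_{j\le2}|\partial_2^jq|\ge\varsigma/2$. Fix $y_1$ and $\kappa_0$, and divide the range of $y_2$ into $O(R^\epsilon)$ intervals on each of which $q$ is within $R^{-3}$, in the $C^2$ norm, of a polynomial of bounded degree. If $\sigma<\varsigma/4$, the points outside $\Omega'$ with $|q|\le\sigma$ lie in $O(R^\epsilon)$ intervals on each of which the first or the second derivative of the polynomial is at least $\varsigma/4$ in absolute value. Their measure is thus $\lsm(\sigma/\varsigma)^{1/2}$. This bound is trivial for $\sigma\ge\varsigma/4$, and it is sufficient.

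Now fix $y\in\Omega'$. Let $x$ solve $\tf'(x)=w$, with $w$ given by \eqref{eq:wy} at $\kappa_0=0$. For fixed $y_1$ the map $y_2\mapsto x$ and its inverse are tame. By \eqref{eq:qDelta} and Lemma~\ref{lem:Delta}, $q_0$ is the product of a tame function of size $\asymp1$ and
\[
 \mathcal S(x)=3\tau\tf''(x)^2-2\big(\alpha+\tau\tf'(x)\big)\tf'''(x).
\]
Hence $\mathcal S$, $\mathcal S'$ and $\mathcal S''$ are $O(\varsigma)$ at $x$. Let $f_*(u)=c_2+c_1/(u-c_0)$ agree with $f$ up to second order at $u=u_0+\rho x$, and define $\tf_*$ near $x$ by $f_*=\alpha_0+\alpha u+\rho\tau\tf_*$. For $\tf_*$ the expression $\mathcal S$ vanishes identically. Solving successively for the higher derivatives we get
\begin{equation}\label{eq:jets}
 \tf^{(j)}(x)=\tf_*^{(j)}(x)+O(\varsigma)\qquad(j=3,4,5).
\end{equation}
The coefficient of $\kappa^2$ in $G(w,\kappa)$ is $\rho^{-2}\big(\frac23u^2\tf''(x)+\rho u\tf'(x)\big)$. It follows from \eqref{eq:wy} and \eqref{eq:Psi} that, once $x$ and the derivatives of $\tf$ at $x$ of order at most $2$ are given, $q_1(y)$ is a polynomial of bounded degree in the three numbers on the left of \eqref{eq:jets}, with coefficients $O(\rho^{-2})$. So $q_1(y)$ differs by $O(\varsigma\rho^{-2})=O(\rho\tau)$ from the corresponding quantity for $f_*$. By \eqref{eq:qDelta} and the last part of Lemma~\ref{lem:Delta}, the latter is $\asymp\tau^3\rho^{-2}\delta^{-2}=\tau$. Thus $q_1(y)\asymp\tau$. As $\kappa_0^2\rho^{-4}\ll\rho^2\tau$, \eqref{eq:qexp} yields
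\[
 \kappa_0\frac{\partial q}{\partial\kappa_0}\asymp\tau\kappa_0^2\qquad\text{for all }\kappa_0\asymp L/M .
\]
The set of these $\kappa_0$ with $|q|\le\sigma$ therefore has logarithmic measure $\ll\min(1,\sigma M^2/(\tau L^2))$, which is again sufficient.
\end{proof}

\section{The van der Corput estimate}

Given $Y,a\ge1$, we say that a plane lattice has \emph{type $(Y,a)$} if it has a basis
\[
 \Big(0,\frac{c_1}{aY}\Big),\quad\Big(\frac{c_2}Y,\frac{c_3}{aY}\Big)\qquad\text{with }c_1\asymp c_2\asymp1,\ c_3\ll1.
\]
The following proposition is our fourth derivative estimate. Its proof uses no property of $\Psi$ other than \eqref{eq:nondeg} and the tameness of the third derivatives.

\begin{proposition}\label{pr:vdc}
Let $\Sigma_\nu$ be sums of the form \eqref{eq:Sigma} in which $\Lambda$ is any lattice of type $(Y,a)$. Put
\[
 H=sa^{-1/2},\qquad N=s^2a^{-1/2},\qquad\cL=Ts^5(aY^2)^{-3/2},
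\]
and assume that
\begin{enumerate}
\item[\rm(i)] $a^{3/2}\le s$;
\item[\rm(ii)] $\cL^4s\le T$;
\item[\rm(iii)] $\cL\ge\max(K,aN)$;
\item[\rm(iv)] either $\cL=K$ or $\cL\le\min\big(s^3,(NK)^{2/3}\big)$.
\end{enumerate}
Then
\[
 \frac1K\sum_{\nu\asymp K}|\Sigma_\nu|^2\lsm\frac{(aY^2)^2}{s^2}\Big(1+a\int_\Omega\big(1+\cL|q(y)|\big)^{-1/2}dy\Big).
\]
\end{proposition}

We keep these hypotheses until the end of \S\ref{s:dio}. Multiplying $\Psi$ by $T_0/T$ we may suppose that $T_0=T$. Note that $a\le H\le N$, $aH^2=s^2$ and $aN\geq s^2$.

Two standard facts about a lattice and a convex body $\mathcal C$ symmetric about the origin will be used repeatedly.
\begin{enumerate}
\item[(F1)] Any translate of a bounded dilate of $\mathcal C$ contains at most a constant times as many lattice points as $\mathcal C$.
\item[(F2)] In the plane, either the lattice points of $\mathcal C$ lie on a line through the origin, or their number is at most a constant times the area of $\mathcal C$ divided by the covolume.
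\end{enumerate}

Let $\eta_1=H/Y$ and $\eta=N/Y$. Then $\cL=T\eta_1\eta^2$, and (ii) says that $\cL\eta\le1$. In particular $\eta_1\le\eta\le1/K$. The lattice $\Gamma=\eta^{-1}\Lambda$ has type $(N,a)$; let $\Gamma^*$ be its dual. For a real symmetric $2\times2$ matrix $b$ define
\[
 \cV(b)=\#\big\{(r,\mu)\in\Gamma\times\Gamma^*\,:\,|r|\le1,\ |br-\mu|\le1\big\}.
\]
We have $\cV(b)\ge1$, and by (F1)
\begin{equation}\label{eq:stable}
 \cV(b_1)\asymp\cV(b_2)\qquad\text{if }\|b_1-b_2\|\ll1.
\end{equation}
Let $\mathcal H$ be the set of $h$ with $0<|h|\le1$ in the lattice $\eta_1^{-1}\Lambda$, which has type $(H,a)$, and put
\[
 b_h(y)=\cL\,\nabla^2(h_1\Psi_1+h_2\Psi_2)(y).
\]

\begin{lemma}\label{lem:diff}
There is a rectangle $\Omega_0\subset\Omega$, at distance $\gg1$ from $\partial\Omega$, such that
\[
 |\Sigma_\nu|^2\ll\frac{(aY^2)^2}{s^2}\Big(1+\frac1{s^2}\sum_{h\in\mathcal H}\int_{\Omega_0}\cV\big(t^2b_h(y)\big)^{1/2}dy\Big).
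\]
\end{lemma}

\begin{proof}
The sum has $O(aY^2)$ terms, and there are $\asymp s^2$ points $h\in\eta_1^{-1}\Lambda$ with $|h|\le1/2$. Averaging over the shifts $t\eta_1h$ and applying Cauchy's inequality,
\[
 |\Sigma_\nu|^2\ll\frac{aY^2}{s^2}\Big(aY^2+\sum_{h\in\mathcal H}|\Sigma_{\nu,h}|\Big).
\]
Here $\Sigma_{\nu,h}$ is a sum over $y_\nu+t\Lambda$ with a tame weight, whose phase is, up to a linear polynomial,
\[
 T\eta_1\int_0^1(h_1\Psi_1+h_2\Psi_2)(y+vt\eta_1h)\,dv.
\]
Using the translates of a bump function at scale $t\eta$, we write $\Sigma_{\nu,h}=\eta^{-2}\int_{\Omega_0}\Theta(y)\,dy$, where $\Theta(y)$ is a smoothly weighted sum over the points $y+t\eta r$ with $|r|\le1/2$ and $r$ in a coset of $\Gamma$. As a function of $r$ the phase has Hessian $t^2b_h(y)+O(\cL\eta)$, and its higher derivatives are $O(\cL\eta)$. Since $\cL\eta\le1$,
\[
 \Theta(y)=\sum_r\omega(r)\,e\big(\tfrac12t^2\,r\cdot b_h(y)r+\text{linear}\big)
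\]
with $\omega$ tame and supported in $|r|\le1/2$. Expand $|\Theta(y)|^2$, fix the difference $r\in\Gamma$ of the two variables, and apply Poisson summation to the remaining sum. This gives
\[
 |\Theta(y)|^2\ll aN^2\sum_{r\in\Gamma,\,|r|\le1}\ \sum_{\mu\in\Gamma^*}\big(1+|t^2b_h(y)r-\mu|\big)^{-3}\ll aN^2\,\cV\big(t^2b_h(y)\big),
\]
the last step by (F1). It remains to note that $\eta^{-2}a^{1/2}N=aY^2/s^2$.
\end{proof}

\section{Diophantine approximation of the Hessian}\label{s:dio}

We have to show that $\cV(t^2b_h(y))^{1/2}$ is essentially bounded on average. In this section $b$ is a nonzero real symmetric matrix with $\|b\|\ll\cL$, and $\lambda=\lambda(b)$ is its smaller singular value. We write $D=aN^2$. The lattice $\Gamma^*$ has covolume $\asymp D$ and a basis $(c_1'N,0)$, $(c_3'N,c_2'aN)$ with $c_1'\asymp c_2'\asymp1$ and $c_3'\ll1$. By (F2), if $b$ is invertible then
\begin{equation}\label{eq:mu}
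 \#\{\mu\in\Gamma^*\setminus\{0\}:|b^{-1}\mu|\ll1\}\ll\frac{|\det b|}D\Big(1+\frac{aN}\lambda\Big)=\frac{\|b\|}N\Big(1+\frac\lambda{aN}\Big).
\end{equation}
We first let $t$ vary continuously.

\begin{lemma}\label{lem:cont}
We have
\[
 \int_{t\asymp1}\cV(t^2b)\,dt\lsm\cA(b),\qquad\text{where}\quad\cA(b)=1+\frac{aN}{1+\lambda}\Big(1+\frac N{\|b\|}\Big)+\frac a{1+|b_{22}|}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:stable} we may replace any eigenvalue of modulus less than $1$ by $1$, and so assume $\lambda\ge1$. There are $O(1)$ vectors $\mu$ with $|\mu|\le2$. For them $|br|\ll1$, and by (F2) the number of possible $r$ is $\ll1+aN/\lambda+D/|\det b|\ll\cA(b)$.

A pair $(r,\mu)$ with $|\mu|>2$ is counted for a set of $t$ of measure $O(1/|\mu|)$, and only if
\begin{equation}\label{eq:pairs}
 0<|r|\le1,\qquad|br|\asymp|\mu|,\qquad|br\wedge\mu|\ll|\mu|,\qquad|b^{-1}\mu|\ll1.
\end{equation}
So we must sum $1/|\mu|$ over these pairs. Suppose first that $r$ is on the second axis and $\mu$ on the first. Then $|b_{22}||r|\ll1$, leaving $O(aN/(1+|b_{22}|))$ choices of $r$, and the sum of $1/|\mu|$ is $\lsm1/N$. This accounts for the last term of $\cA(b)$.

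For the other pairs write $r=ir_0$ and $\mu=j\mu_0$, with $r_0,\mu_0$ primitive and $i,j\geq1$. Either $|r_0|\gg1/N$ and $|\mu_0|\gg N$, or $|r_0|\gg1/(aN)$ and $|\mu_0|\gg aN$. In both cases $|r_0||\mu_0|\gg1$. By (F2) a disc of radius $X$ centred at the origin contains $O(1+DX^2)$ primitive vectors of $\Gamma$ and $O(1+X^2/D)$ of $\Gamma^*$, whence
\begin{equation}\label{eq:prim}
 \sum_{|r_0|\le1}\min\Big(1,\frac1{D|r_0|^2}\Big)+\sum_{|\mu_0|\ll\cL}\min\Big(1,\frac D{|\mu_0|^2}\Big)\lsm1.
\end{equation}

Consider the pairs with $|\mu_0|\le D|r_0|$, and fix $\mu$. By \eqref{eq:pairs}, $r$ lies in a symmetric parallelogram of area $O(|\mu|/|\det b|)$. If its lattice points are not collinear, this $\mu$ contributes $O(D/|\det b|)$, and by \eqref{eq:mu} all such $\mu$ contribute $O(1+aN/\lambda)$. Otherwise $\pm r_0$ is determined by $\mu$ and $i\le1/|r_0|$, so the contribution of $\mu$ is
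\[
 \ll\frac1{j|r_0||\mu_0|}\ll\frac1j\min\Big(1,\frac D{|\mu_0|^2}\Big).
\]
The sum of this over $j$ and $\mu_0$ is $\lsm1$ by \eqref{eq:prim}.

For the pairs with $|\mu_0|>D|r_0|$ fix instead $r$. Now $\mu$ lies in a symmetric rectangle of area $O(|br|)$. If its lattice points are not collinear, $r$ contributes $O(1/D)$, and there are $O(D)$ vectors $r$. Otherwise $\pm\mu_0$ is determined by $r$, and the sum over $j$ is
\[
 \lsm\frac1{|\mu_0|}\ll|r_0|\min\Big(1,\frac1{D|r_0|^2}\Big).
\]
Summing over $i\le1/|r_0|$ and using \eqref{eq:prim} completes the proof.
\end{proof}

The actual values of $t$ have spacing $1/K$, while \eqref{eq:stable} only lets us move $t$ by $1/\cL$. To bridge the difference we let the matrix vary along a short curve. Put $\zeta=s/\cL$, which is at most $\cL^{-1/2}$ by (iii), and
\[
 \cB(b)=1+\Big(\frac{aN}{1+\lambda}\Big)^{1/2}\Big(1+\frac N{\|b\|}\Big)^{1/2}+\frac a{1+|b_{22}|}.
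\]
We always have $\cA(b)\le\cB(b)^2$, and $\cA(b)\ll\cB(b)$ if $\lambda\gg aN$.

\begin{proposition}\label{pr:disc}
Let $b(v)$, $|v|\le2\zeta$, be nonzero real symmetric matrices with $\|b^{(j)}(v)\|\ll\cL$ for all $j\ge0$. Then
\[
 \frac1\zeta\int_{-\zeta}^\zeta\frac1K\sum_{\nu\asymp K}\cV\big(t^2b(v)\big)^{1/2}dv\lsm\frac1\zeta\int_{-2\zeta}^{2\zeta}\cB\big(b(v)\big)\,dv+\min\Big(H,\frac\cL{\|b'(0)\|}\Big).
\]
\end{proposition}

\begin{proof}
If $\cL=K$ this follows from \eqref{eq:stable}, Lemma~\ref{lem:cont} and Cauchy's inequality. So by (iv) we may assume
\begin{equation}\label{eq:iv}
 \cL\le s^3=aNH\qquad\text{and}\qquad\cL^{3/2}\le NK.
\end{equation}

Let $b_0$ be symmetric with $\lambda(b_0)\ge1$, and let $\|b-b_0\|\le\lambda(b_0)/2$. The matrices $b_0^{-1}$, $b_0^{-1}b$ and $b^{-1}b_0$ are then bounded, so the norms
\[
 |r|+|t^2br-\mu|\qquad\text{and}\qquad|b_0^{-1}\mu|+|b_0(r-t^{-2}b^{-1}\mu)|
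\]
on $\R^4$ are comparable. Fix a Schwartz function $\omega\ge0$ on $\R^2$, at least $1$ on the unit disc, with $\widehat\omega$ compactly supported. By (F1) and Poisson summation in $r$,
\begin{align}
 \cV(t^2b)&\asymp\sum_{|b_0^{-1}\mu|\le1}\ \sum_{r\in\Gamma}\omega\big(b_0(r-t^{-2}b^{-1}\mu)\big)\notag\\
 &=\frac{\operatorname{covol}\Gamma^*}{|\det b_0|}\sum_{|b_0^{-1}\mu|\le1}\ \sum_{\mu'\in\Gamma^*}\widehat\omega(b_0^{-1}\mu')\,e(-\beta t^{-2}),\label{eq:fourier}
\end{align}
where $\beta=\mu'\cdot b^{-1}\mu\ll\cL$. Let $\psi\geq0$ be a bump function on $(0,\infty)$ equal to $1$ on the range of $t$. By Poisson summation in $\nu$,
\begin{equation}\label{eq:nu}
\begin{split}
 \frac1K\sum_\nu\psi(t)e(-\beta t^{-2})-\int\psi(t)e(-\beta t^{-2})\,dt
 &=\sum_{j\ne0}\int\psi(t)e(-\beta t^{-2}-jKt)\,dt\\
 &\ll\cL^{1/2}/K.
\end{split}
\end{equation}
Indeed the $O(|\beta|/K)$ terms with $|j|K\ll|\beta|$ are $O(|\beta|^{-1/2})$ each, and the others have a negligible sum because $K\ge R^{1/6}$ by \eqref{eq:E}. In particular \eqref{eq:nu} is negligible if $\mu$ or $\mu'$ is zero.

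Take first $b_0=b$. By \eqref{eq:mu} and \eqref{eq:nu}, the discrete and the continuous $\psi$-averages of \eqref{eq:fourier} differ by
\[
 \ll1+\Big(1+\frac{aN}\lambda\Big)\Big(1+\frac\lambda{aN}\Big)\frac{\cL^{3/2}}{NK}\ll\frac{aN}\lambda+\frac\lambda{aN}.
\]
Hence, by Lemma~\ref{lem:cont},
\begin{equation}\label{eq:pointwise}
 \frac1K\sum_{\nu\asymp K}\cV(t^2b)\lsm\cA(b)+\frac\lambda{aN}.
\end{equation}
By \eqref{eq:stable} this holds for $\lambda<1$ too.

From now on $b_0=b(0)$ and $\lambda=\lambda(b_0)$. We have $\|b(v)-b_0\|\ll s\le aN$. Let $C$ be a large constant. If $\lambda\le CaN$, the proposition follows from \eqref{eq:pointwise} and Cauchy's inequality. Suppose then that $\lambda>CaN$, so that $\|b(v)-b_0\|\le\lambda/2$ and $\cA(b(v))\ll\cB(b(v))$. In this case we use $\cV^{1/2}\le\cV$. Since $\lambda/(aN)\ll H$ by \eqref{eq:iv}, the bound \eqref{eq:pointwise} gives the result with the first entry of the minimum.

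To get the second entry, take $b=b(v)$ in \eqref{eq:fourier} and average also over $v$, with a non-negative tame function of $v/\zeta$ that is supported in $|v|\le2\zeta$ and equals $1$ for $|v|\le\zeta$. The vectors $p=b_0^{-1}\mu$ and $p'=b_0^{-1}\mu'$ are bounded, and $\beta(v)=p'\cdot b_0b(v)^{-1}b_0p$. Differentiating,
\[
 \beta'(0)=-p'\cdot b'(0)p,\qquad\zeta^j\beta^{(j)}(v)\ll\zeta^j\cL^j\lambda^{1-j}=s^j\lambda^{1-j}\le1\quad(j\ge2),
\]
because $\lambda\ge s^2$. So for every $t\asymp1$ the integral over $v$ is negligible unless
\begin{equation}\label{eq:bad}
 |p'\cdot b'(0)p|\le R^\epsilon/\zeta.
\end{equation}
The lattice $b_0^{-1}\Gamma^*$ has a fundamental cell of diameter $O(aN/\lambda)$ and area $\asymp D/|\det b_0|$. Moreover, the bounded real pairs $(p,p')$ with $|p'\cdot b'(0)p|\le\sigma\|b'(0)\|$ form a set of measure $O(\sigma\log(2+1/\sigma))$. Attaching cells to the solutions of \eqref{eq:bad}, we see that their number is
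\[
 \lsm\Big(\frac{|\det b_0|}D\Big)^2\Big(\frac{aN}\lambda+\frac1{\zeta\|b'(0)\|}\Big).
\]
We apply \eqref{eq:nu} to these terms only. As $|\det b_0|\ll\lambda\cL$, the error made in replacing the sum over $\nu$ by an integral is now
\[
 \lsm1+\frac{\lambda\cL}{aN^2}\Big(\frac{aN}\lambda+\frac\cL{s\|b'(0)\|}\Big)\frac{\cL^{1/2}}K\ll1+\frac\lambda{aNs}\cdot\frac\cL{\|b'(0)\|}\ll1+\frac\cL{\|b'(0)\|},
\]
by \eqref{eq:iv}. The integral is bounded by Lemma~\ref{lem:cont}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:vdc}]
In Lemma~\ref{lem:diff} we average over the translations $y\mapsto y+(v,0)$, $|v|\le\zeta$, and apply Proposition~\ref{pr:disc} to $b(v)=b_h(y+(v,0))$. As $\zeta=o(1)$, all points involved stay in $\Omega$. It then suffices to show that for each $y\in\Omega$
\begin{equation}\label{eq:havg}
 \frac1{s^2}\sum_{h\in\mathcal H}\Big(\cB(b_h)+\min\Big(H,\frac\cL{\|\partial_1b_h\|}\Big)\Big)\lsm1+a(1+\cL|q|)^{-1/2}.
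\end{equation}
There are $O(s^2)$ terms. By (F2) a symmetric strip of width $\sigma$ contains $O(\sigma s^2+aH)$ points of $\mathcal H$. Hence for any vector $d$ with $|d|\le R^{O(1)}$,
\begin{equation}\label{eq:linear}
 \frac1{s^2}\sum_{h\in\mathcal H}\frac1{1+|d\cdot h|}\lsm\frac1H+\frac1{1+|d|}.
\end{equation}
The minimum in \eqref{eq:havg} is $O(H/(1+|d\cdot h|))$ with $d=H(\Psi_{1111},\Psi_{1112})$. Here $|d|\gg H$ by \eqref{eq:nondeg}, so its average is $\lsm1$. For the last term of $\cB$ take $d=\cL(\Psi_{122},\Psi_{222})$. Then $|d|\gg\cL|q|$, and \eqref{eq:linear} gives $a/H+a/(1+\cL|q|)$, which is acceptable since $a\le H$.

There remains the middle term of $\cB$. The first column of $b_h$ is $\cL(\nabla^2\Psi_1)h$, so $\|b_h\|\asymp\cL|h|$ by \eqref{eq:nondeg}. Also $\det b_h=\cL^2Q(h)$, where $Q$ is a quadratic form with bounded coefficients, $|Q(1,0)|\gg1$ and $Q(0,1)=q$. As $N\le\cL$, the middle term is
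\begin{equation}\label{eq:middle}
 \ll\Big(\frac{aN}{|h|+\cL|Q(h)|}\Big)^{1/2},\qquad\text{and}\qquad(aN)^{1/2}=a^{3/4}H.
\end{equation}
If $h$ is on the second axis, this is $\ll a^{3/4}H|h|^{-1}(1+\cL|q|)^{-1/2}$. The sum of $|h|^{-1}$ over these points is $\lsm aH$, so they contribute $\lsm a^{3/4}(1+\cL|q|)^{-1/2}$ to \eqref{eq:havg}.

Finally consider the points off that axis with $|h|\asymp\vartheta$, where $H^{-1}\ll\vartheta\le1$. By (iii), \eqref{eq:middle} is $\ll\min\big((aN/\vartheta)^{1/2},|Q(h)|^{-1/2}\big)$. Factoring $Q$ over $\mathbb C$ we see that $|Q(h)|\le\sigma^2$ confines $h$ to two symmetric strips of width $O(\sigma)$. By (F2) these contain $O(\sigma s^2+\vartheta H)$ of our points. Summing dyadically over $\sigma$, the sum of \eqref{eq:middle} is $\lsm s^2+H(aN)^{1/2}\ll s^2$. A dyadic sum over $\vartheta$ finishes the proof of \eqref{eq:havg}.
\end{proof}

\section{Choice of the parameters}

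\begin{proof}[Proof of Theorem~\ref{thm:S}]
By Propositions~\ref{pr:weyl} and \ref{pr:trivial} we have to prove $\cT\lsm Z$ when $s\ge1$. Put
\[
 Y_0=(Ts^5/K)^{1/3},\qquad Y_1=\rho^3\tau M,\qquad Y_2=\tau^{1/2}L,\qquad\cL_1=Ts^5(Y_1Y_2)^{-3/2}.
\]
The table \eqref{eq:table} extends as follows; the first row gives $E$ itself.
\[
\begin{array}{c|rrrrrr}
 &1&z_1&z_2&z_3&z_4&z_5\\ \hline
 E&0&1&3.5&3&0.5&1.5\\
 \ex{(Y_0/Y_1)^3}&1&-4&-14.5&-5&-0.5&-7.5\\
 \ex{(Y_0/Y_2)^3}&4&-1&-11.5&-9.5&-2&-4.5\\
 \ex{Y_1/Y_2}&1&1&1&-1.5&-0.5&1\\
 \ex{M/Y_2}&1&1&1&2.5&0.5&1\\
 \ex{\cL_1}&16.5&-2.5&-16&-9.25&-1.25&-7
\end{array}
\]
Comparing coefficients,
\begin{gather}
 (Y_0/Y_1)^{12}\le(Y_0/Y_2)^3\le(Y_1/Y_2)^4,\label{eq:cmp1}\\
 \ex{(Y_0/Y_2)^3}\le4-E,\qquad\ex{M/Y_2}\le1+E,\qquad\ex{\cL_1}\le16.5-2.5E.\label{eq:cmp2}
\end{gather}

If $Y_0\le Y_2$ we take $Y=Y_0$ and $a=1$. Then $\cL=K$, and $Y\le Y_1$ by \eqref{eq:cmp1}. If $Y_0>Y_2$ we take
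\[
 Y=Y_2,\qquad a=\min\big(Y_1/Y_2,\ Y_0^2/Y_2^2\big).
\]
Then $a>1$ by \eqref{eq:cmp1}, $\cL=\max(K,\cL_1)$, and by \eqref{eq:cmp2}
\begin{equation}\label{eq:a}
 E<4,\qquad\ex a\le\min\big(\tfrac23(4-E),\ 1+E\big).
\end{equation}
In both cases $Y\le\tau^{1/2}L$ and $aY\le\tau M$.

Let us check the hypotheses of Proposition~\ref{pr:vdc}, using \eqref{eq:E}, \eqref{eq:cmp2} and \eqref{eq:a}. Condition (i) is clear, as $\ex s=6-E$. For (ii),
\[
 \ex{\cL^4s}\le\max(62-E,\ 72-11E)\le72-2E\le\ex T.
\]
This also shows that $Y\ge\cL N\ge1$. For (iii), $\ex{aN}\le\frac43+12-2E\le\ex K$. For (iv) suppose $\cL>K$. Then $\cL=\cL_1$ and $14-E<16.5-2.5E$, so $E<5/3$. Therefore $\ex\cL\le18-3E=\ex{s^3}$, and
\[
 \ex{NK}\ge12-2E-\tfrac12(1+E)+14-E=25.5-3.5E\ge\tfrac32\ex\cL.
\]

Next we claim that
\begin{equation}\label{eq:last}
 a\int_{\kappa_0\asymp L/M}\int_\Omega(1+\cL|q|)^{-1/2}dy\,\frac{d\kappa_0}{\kappa_0}\lsm1.
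\end{equation}
This is trivial for $a=1$. If $a>1$ then $Y_2\le Y_1$, which is the hypothesis of Proposition~\ref{pr:sublevel}. So the left hand side is $\lsm aM/(Y_2\cL^{1/2})$, and since $E<4$,
\[
 \ex{aM/Y_2}\le\tfrac23(4-E)+1+E\le\tfrac12(14-E)\le\tfrac12\ex\cL.
\]

Because $Y\le\tau^{1/2}L$ and $aY\le\tau M$, the lattice $\Lambda$ of the sums in \eqref{eq:boxes} has a sublattice of type $(Y,a)$, of index $\asymp\tau^{3/2}ML/(aY^2)$. We split $\Sigma_\nu$ into its cosets and apply Proposition~\ref{pr:vdc} to each of them. By Cauchy's inequality and \eqref{eq:last},
\[
 \int_{\kappa_0\asymp L/M}\sum_{\nu\asymp K}|\Sigma_\nu|\,\frac{d\kappa_0}{\kappa_0}\lsm\frac{K\tau^{3/2}ML}s .
\]
Inserting this in \eqref{eq:boxes} and recalling \eqref{eq:param},
\[
 \cT\lsm Z+\rho P^2M\,\frac{KL\tau}{T^{1/2}s}=2Z.
\]
This proves Theorem~\ref{thm:S}, and with it Theorem~\ref{main}.
\end{proof}

\end{document}
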